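\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\brn}{{\bar n}}
\newcommand{\bri}{{\bar\imath}}
\newcommand{\brj}{{\bar\jmath}}
\newcommand{\brq}{{\bar q}}
\newcommand{\brr}{{\bar r}}
\newcommand{\brX}{\bar X}
\newcommand{\brY}{\bar Y}
\newcommand{\brP}{\bar P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\So}{S_{(0)}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{The missing equations of non-Riemannian gravity\\ are missing from every local action}
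\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When the action of Double Field Theory is varied within a non-Riemannian sector of type $(n,\brn)$, it fails to produce $n\brn$ of the field equations. For type $(1,1)$ the lost equation is the Poisson equation of non-relativistic string gravity. We prove that no other action does better. Any local, translation-invariant action for the sector, with any finite field content and any number of derivatives, must be supplemented by at least $n\brn$ equations. The bound is sharp in every dimension and signature, so an action principle exists if and only if $n\brn=0$. The obstruction survives torsion constraints. We also rule out two weaker notions of an action principle. A covariant tree-level action for the fields of the sector cannot even have the right set of solutions. If there are at least four transverse dimensions, no action written in dual potentials has the right linearized observables.
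\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The starting point of this paper is a result of Cho and Park~\cite{CP} on Double Field Theory (DFT)~\cite{Siegel,HZ,HHZ}. The backgrounds of DFT fall into types labelled by two non-negative integers $(n,\brn)$~\cite{MP}. Type $(0,0)$ is Riemannian, and type $(1,1)$ contains the Gomis--Ooguri string~\cite{GO} and stringy Newton--Cartan geometry. It was shown in~\cite{CP} that varying the DFT action among the fields of one type loses $n\brn$ of the Einstein Double Field Equations (EDFEs)~\cite{ACP}.

Later work clarified what is lost. For type $(1,1)$ it is the Poisson equation for the Newton potential~\cite{GGVZ,BLRRS}. Its absence from the non-relativistic limit of the NS-NS action was tied to an emergent dilatation symmetry in~\cite{BLRRS}, and the same pattern was found for $p$-brane limits in~\cite{BGR}. Most recently the question was revisited in generalized geometry~\cite{KS}, where the Poisson equation is again obtained only from variations that leave the sector. Actions that do contain a Newtonian field equation have been built for enlarged theories with further fields, \textit{e.g.}~\cite{HHO}. All of these works examine particular actions. To our knowledge it has remained open whether some other action, perhaps with auxiliary fields or higher derivatives, describes the sector itself.

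Here we answer this question for all $(n,\brn)$. Our main result, Theorem~\ref{T1}, is that
\begin{equation}
\min_{\text{all local actions}}\big(\text{number of equations to be imposed by hand}\big)=n\brn\,.
\end{equation}
No symmetry other than translation invariance is required of the action. The number found in~\cite{CP} for one action is therefore an invariant of the field equations. The reason is simple to state. To produce a Poisson equation, an action needs a gauge-invariant quantity with a non-derivative term to multiply it. The sector has no such quantity, because all of its constant fluctuations are pure gauge.

Our methods have precedents. Self-adjointness of the linearized equations is the classical Helmholtz condition, which was applied to Galilean electrodynamics in~\cite{BBM}. Treating auxiliary fields and gauge-invariant observables by commutative algebra follows~\cite{SS,LPS}. The scaling argument of section~\ref{SECcov} is modelled on the Penrose limit~\cite{Penrose}. It is related to the dilatation argument of~\cite{BLRRS,BGR} and to the worldsheet non-renormalization results of~\cite{YY,Yan}.

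\medskip
\noindent The paper is arranged as follows.\\
The rest of this Introduction fixes the notation and defines what counts as an action principle.\\
Section~\ref{SECreview} recalls what we need from~\cite{CP,MP}.\\
Section~\ref{SEClin} studies fluctuations of the flat $(n,\brn)$ vacuum and isolates the obstruction.\\
Section~\ref{SECmain} proves the sharp bound.\\
Section~\ref{SECweak} excludes two weaker notions of an action principle.\\
Section~\ref{SECconc} concludes, and Appendix~\ref{SECapp} contains the proof of Theorem~\ref{T3}.

\subsection{Double Field Theory in vacuum}

The fields are the DFT-dilaton $d$ and the DFT-metric $\cH_{AB}$, a symmetric element of $\mathbf{O}(D,D)$. Doubled indices are raised with the invariant metric $\cJ_{AB}$, and the projectors are $P=\frac12(\cJ+\cH)$ and $\brP=\frac12(\cJ-\cH)$. We choose the section $\partial_A=(0,\partial_\mu)$. The action is $\int e^{-2d}\So$, and the EDFEs without matter are
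\begin{equation}
(PS\brP)_{AB}=0\,,\qquad\qquad \So=0\,.
\label{EDFE}
\end{equation}
We shall need only the terms with second derivatives~\cite{HHZ}:
\begin{equation}
\begin{aligned}
(PS\brP)_{AB}={}&P_A{}^{E}\brP_B{}^{F}\Big[-\tfrac14\cH^{CD}\partial_C\partial_D\cH_{EF}+2\partial_E\partial_F d
+\tfrac12\cH^{CD}\partial_D\partial_{(E}\cH_{F)C}\\
&\qquad\qquad\quad+\tfrac12\cH^{C}{}_{(E}\partial_{|C}\partial_{D|}\cH^{D}{}_{F)}\Big]+\cdots\,,\\
\So={}&4\cH^{AB}\partial_A\partial_B d-\partial_A\partial_B\cH^{AB}+\cdots\,.
\end{aligned}
\label{second}
\end{equation}
The omitted terms are quadratic in first derivatives. By \emph{$(n,\brn)$ gravity} we mean the full system~\eqref{EDFE}, imposed on fields of the fixed type $(n,\brn)$.

\subsection{What counts as an action principle}\label{SECdef}

An expression is \emph{local} if it is a smooth function of the fields and finitely many of their derivatives, with no explicit dependence on the coordinates. It is a \emph{consequence} of a system of equations if it equals a linear differential operator with local coefficients applied to those equations.

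Let $\Phi$ denote the fields of $(n,\brn)$ gravity. We may include in $\Phi$ finitely many Stueckelberg fields that appear in no equation, such as the Milne-shift and frame-rotation parameters. A \emph{pseudo-action with $r$ supplementary equations} consists of finitely many fields $u$, an action $I[u]$ with a local Lagrangian, and $r$ local equations $w_1[u]=\cdots=w_r[u]=0$, counted by components. The system
\begin{equation}
\frac{\delta I}{\delta u}=0\,,\qquad\qquad w_1=\cdots=w_r=0
\label{pseudo}
\end{equation}
is required to be equivalent to $(n,\brn)$ gravity. This means that there are local maps $u=\mathcal U[\Phi]$ and $\Phi=\mathcal V[u]$ which turn the equations of either system into consequences of the other, and which are mutually inverse up to consequences of the equations.

This is the usual notion of equivalence. It covers field redefinitions, auxiliary fields and first-order formulations. We require it only near the flat vacuum introduced below. An \emph{action principle} is a pseudo-action with $r=0$.

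\section{Review of \texorpdfstring{\cite{CP,MP}}{earlier work}: the $(n,\brn)$ sector and its missing equations}\label{SECreview}

Put $m=D-n-\brn$, the number of transverse dimensions. A DFT-metric of type $(n,\brn)$ has the form~\cite{MP}
\begin{equation}
\cH=\cB\begin{pmatrix}H&Y_i(X^i)^T-\brY_\bri(\brX^\bri)^T\\[2pt] X^i(Y_i)^T-\brX^\bri(\brY_\bri)^T&K\end{pmatrix}\cB^T\,,
\qquad \cB=\begin{pmatrix}1&0\\B&1\end{pmatrix}.
\label{param}
\end{equation}
Here $\{K_\mu{}^a,X^i_\mu,\brX^\bri_\mu\}$ is a coframe with dual frame $\{H^\mu{}_a,Y^\mu_i,\brY^\mu_\bri\}$. The indices $a,i,\bri$ take $m,n,\brn$ values respectively. Further, $K_{\mu\nu}=K_\mu{}^aK_\nu{}^b\eta_{ab}$ and $H^{\mu\nu}=H^\mu{}_aH^\nu{}_b\eta^{ab}$, where $\eta$ has any fixed signature.

Let $\Sigma$ be the set of matrices~\eqref{param}. It is a single orbit of the group generated by $\GL(D)$ and shifts of $B$. Directly from~\eqref{param},
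\begin{equation}
X^i_\mu\cH^{\mu\nu}=\brX^\bri_\mu\cH^{\mu\nu}=0\,,\qquad
X^i_\mu\cH^\mu{}_\nu=X^i_\nu\,,\qquad
\brX^\bri_\mu\cH^\mu{}_\nu=-\brX^\bri_\nu\,.
\label{eigen}
\end{equation}
We use two results of \cite[section 4]{CP}.
\begin{itemize}
\item[\textit{(i)}] A variation of $\cH$ is tangent to $\Sigma$ if and only if the $n\brn$ quantities $\alpha^{i\bri}=X^i_\mu\brX^\bri_\nu\,\delta\cH^{\mu\nu}$ vanish.
\item[\textit{(ii)}] The Euler--Lagrange equations of the DFT action restricted to $\Sigma$ become algebraically equivalent to~\eqref{EDFE} once one adds the $n\brn$ \emph{missing equations}
\begin{equation}
\cP_{i\bri}:=Y_i^\mu\big(\cB^{-1}(PS\brP)\cB^{-T}\big)_{\mu\nu}\brY^\nu_\bri=0\,.
\label{missing}
\end{equation}
\end{itemize}
By \textit{(ii)}, the restricted DFT action is a pseudo-action with $r=n\brn$.

The replacement $B_{\mu\nu}\to B_{\mu\nu}-\beta_{i\bri}X^i_{[\mu}\brX^\bri_{\nu]}$ changes only the lower right block of~\eqref{param}. It gives the DFT-metric $\cH^{[\beta]}\in\Sigma$ with
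\begin{equation}
\cH^{[\beta]}_{\mu\nu}=\cH_{\mu\nu}+2\beta_{i\bri}X^i_{(\mu}\brX^\bri_{\nu)}\,.
\label{shift}
\end{equation}
We call the $\beta_{i\bri}$ the \emph{Newton potentials}.

\section{Fluctuations around the flat $(n,\brn)$ vacuum}\label{SEClin}

\subsection{The linearized equations}

Take coordinates $(y^a,x^i,\bar x^\bri)$. The flat vacuum is $K^a=\rmd y^a$, $X^i=\rmd x^i$, $\brX^\bri=\rmd\bar x^\bri$, $B=0$ and $d=0$. Its fluctuation equations are known~\cite{KMMP,PS}, and we put them in a convenient form. The images of $P$ and $\brP$ have the bases
\begin{equation}
e_p=\big(\partial_a+\eta_{ab}\rmd y^b,\ \partial_i,\ 2\rmd x^i\big)\,,\qquad
\bar e_\brq=\big(\partial_a-\eta_{ab}\rmd y^b,\ \partial_\bri,\ -2\rmd\bar x^\bri\big)\,.
\end{equation}
We denote the three kinds of values of $p$ by a lower $a$, a lower $i$ and an upper $i$, and similarly for $\brq$. The indices $p$ and $\brq$ are raised with $\frac12\cJ$ and $-\frac12\cJ$ respectively, so that
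\begin{equation}
v^pv'_p=v^av'_a+v^iv'_i+v_iv'^i\,,
\end{equation}
and likewise for barred indices. The derivatives along the bases are $\partial_p=(\partial_a,\partial_i,0)$ and $\partial_\brq=(\partial_a,\partial_\bri,0)$. Hence
\begin{equation}
\partial^p\partial_p=\partial^\brq\partial_\brq=\Box:=\eta^{ab}\partial_a\partial_b\,.
\end{equation}

Put $h_{p\brq}=e_p^A\bar e_\brq^B\,\delta\cH_{AB}$ and $\varphi=-8\delta d$. By~\eqref{second}, the linearizations of $-4PS\brP$ and $2\So$ are
\begin{equation}
\begin{aligned}
E_{p\brq}&=\Box h_{p\brq}-\partial_p\partial^rh_{r\brq}-\partial_\brq\partial^\brr h_{p\brr}+\partial_p\partial_\brq\varphi\,,\\
E_\varphi&=\partial^p\partial^\brq h_{p\brq}-\Box\varphi\,.
\end{aligned}
\label{lin}
\end{equation}
They are invariant under the linearized DFT-diffeomorphisms
\begin{equation}
\delta h_{p\brq}=\partial_\brq\epsilon_p+\partial_p\bar\epsilon_\brq\,,\qquad\qquad
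\delta\varphi=\partial^p\epsilon_p+\partial^\brq\bar\epsilon_\brq\,.
\label{gauge}
\end{equation}
In this notation $h^{i\bri}=-4\alpha^{i\bri}$ and $h_{i\bri}=\beta_{i\bri}$. Fixing the type therefore means setting $h^{i\bri}=0$, and the missing equations are $E_{i\bri}=0$.

From now on $\Phi$ is the column of the remaining components of $h$, together with $\varphi$ and any Stueckelberg fields. We write~\eqref{lin} as $\sE\Phi=0$ and the gauge transformations, including the Stueckelberg shifts, as $\delta\Phi=\sG\epsilon$. Thus $\sE\sG=0$. For a matrix $C(\partial)$ we set $C_0=C(0)$ and $C^\dagger=C(-\partial)^T$. Note that $\sE_0=0$.

Assume $n\brn\neq0$. Two properties of this system drive the argument.

\medskip
\noindent\textit{(a) Every constant $\Phi$ is of the form $\sG\epsilon$ with $\epsilon$ of degree at most one in the coordinates.}
A linear $\epsilon_p$ produces any constant $h_{p\brq}$ whose second index is a lower $a$ or a lower $\bri$. A linear $\bar\epsilon_\brq$ does the same for the first index. This covers all components except $h^{i\bri}$, which is absent. Finally, the single component $\epsilon^{i=1}=x^1$ gives $\delta h=0$ and $\delta\varphi=1$.

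\medskip
\noindent\textit{(b) The Newton potentials occur only through the term $\Box\beta_{i\bri}$ in $E_{i\bri}$.}
Indeed, the divergences $\partial^rh_{r\brq}=\partial^ah_{a\brq}+\partial_ih^i{}_\brq$ and $\partial^\brr h_{p\brr}=\partial^ah_{pa}+\partial_\bri h_p{}^\bri$ do not contain $h_{i\bri}$. In matrix form,
\begin{equation}
\sE\,b=\Box\,\pi\,.
\label{Eb}
\end{equation}
Here $b$ and $\pi$ are constant matrices with $n\brn$ independent columns. The first embeds the $\beta_{i\bri}$ among the fields, and the second embeds the $E_{i\bri}$ among the equations.

\medskip
Torsion constraints are often imposed in addition to the field equations, \textit{e.g.}~\cite{GOY,BLRRS,Yan}. When $m\geq1$ we can allow for them. Call a local constraint \emph{admissible} if the flat vacuum satisfies it and its linearization is gauge invariant and does not contain $\beta_{i\bri}$. Any covariant condition on $\rmd X^i$ and $\rmd\brX^\bri$ that holds in the flat vacuum and does not involve $B$ is admissible.

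If admissible constraints are present, we append their linearizations to the rows of $\sE$. Then $\sE\sG=0$ and~\eqref{Eb} still hold. So does $\sE_0=0$, by \textit{(a)}.

\subsection{The missing equations cannot enter a self-adjoint system}

\begin{lemma}
Let $n\brn\neq0$, and let $C$ be a matrix of polynomials or formal power series in $\partial$. If $C\sE$ is self-adjoint, then $C_0\pi=0$. In particular, any row $\rho$ with $\rho\,\sE=0$ satisfies $\rho_0\pi=0$.
\end{lemma}

\begin{proof}
Suppose first that $m\geq1$, so that $\Box\neq0$. Self-adjointness and~\eqref{Eb} give
\begin{equation}
b^TC\sE=(C\sE b)^\dagger=\Box\,(C\pi)^\dagger\,.
\end{equation}
Multiply on the right by $\sG$. The left side vanishes. Since the ring of power series has no zero divisors, we may cancel $\Box$ and obtain $(C\pi)^\dagger\sG=0$. By \textit{(a)}, the operator $(C\pi)^\dagger$ then annihilates every constant $\Phi$. This says that $C_0\pi=0$.

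Now let $m=0$. The only non-zero rows of $\sE$ are
\begin{equation}
E_{i\bri}=-\partial_i\partial_jh^j{}_\bri-\partial_\bri\partial_\brj h_i{}^\brj+\partial_i\partial_\bri\varphi\,.
\end{equation}
The second-order part of $C\sE$ is $C_0\sE$, and it must be a symmetric matrix. Let $c^{i\bri}(\Phi)$ be the entries of $\Phi^TC_0\pi$, and replace $\partial$ by a momentum $k$. The parts of $\Phi^TC_0\sE\Phi'$ of different degrees in the $k_i$ are separately symmetric in $\Phi$ and $\Phi'$. Two of these parts are
\begin{equation}
-c^{i\bri}(\Phi)\,k_ik_j\,h'^j{}_\bri\,,\qquad\qquad c^{i\bri}(\Phi)\,k_ik_\bri\,\varphi'\,.
\end{equation}
Symmetry of the first shows that $c^{i\bri}(\Phi)=0$ whenever all the components $h^j{}_\bri$ of $\Phi$ vanish. Symmetry of the second shows that $c^{i\bri}(\Phi)=0$ whenever $\varphi=0$. Every $\Phi$ is a sum of vectors of these two kinds, so $C_0\pi=0$.

For the last statement, take $C$ to have $\rho$ as one row and zeros elsewhere.
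\end{proof}

\noindent\textbf{Comment.} In unrestricted DFT, property \textit{(a)} fails for exactly the $n\brn$ components $\alpha^{i\bri}$. They are gauge invariant without carrying a derivative, and they multiply the missing equations in the quadratic action.

\section{Every action misses $n\brn$ equations}\label{SECmain}

\begin{theorem}\label{T1}
For every $D$, every type $(n,\brn)$ and every signature of $\eta$, the least number of supplementary equations in a pseudo-action for $(n,\brn)$ gravity is $n\brn$. In particular, an action principle exists if and only if $n\brn=0$. For $m\geq1$, the bound $r\geq n\brn$ continues to hold when any admissible constraints are added to the EDFEs.
\end{theorem}

\begin{proof}
The value $r=n\brn$ is attained by fact \textit{(ii)} of section~\ref{SECreview}. It remains to prove $r\geq n\brn$, and we may assume $n\brn\neq0$.

The map $\mathcal U$ has no explicit coordinate dependence, so it sends the flat vacuum to a constant solution of~\eqref{pseudo}. We take this solution to be $u=0$. Let $L$, $W$, $U$ and $V$ be the linearizations of $\delta I/\delta u$, $w$, $\mathcal U$ and $\mathcal V$. They have constant coefficients, $W$ has $r$ rows, and $L^\dagger=L$. Linearizing the conditions of section~\ref{SECdef} gives matrices $C,C',Z,N,N',J,J'$ such that
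\begin{align}
LU&=C\sE\,, & WU&=C'\sE\,, & VU&=1+Z\sE\,,\label{eq1}\\
\sE V&=NL+N'W\,, & UV&=1+JL+J'W\,.\label{eq2}
\end{align}

\noindent\textit{Step 1: a normal form for the supplementary equations.}
Let $r_1$ be the rank of $W_0$ on $\ker L_0$, and put $r_2=r-r_1$. After a constant invertible recombination, the last $r_2$ rows of $W_0$ vanish on $\ker L_0$. They are therefore linear combinations of the rows of $L_0$. Subtract the same combinations of the rows of $L$ from the last $r_2$ rows of $W$. These operations preserve the form of \eqref{eq1} and \eqref{eq2}. We may thus assume that $W$ consists of blocks $W^{(1)}$ and $W^{(2)}$, with $r_1$ and $r_2$ rows, such that
\begin{equation}
W^{(1)}_0\ \text{has rank $r_1$ on}\ \ker L_0\,,\qquad\qquad W^{(2)}_0=0\,.
\end{equation}
Split the columns of $N'$ and the rows of $C'$ in the same way.

At $\partial=0$, the first equation in~\eqref{eq2} reads $N_0L_0+N'^{(1)}_0W^{(1)}_0=0$. Restricting it to $\ker L_0$ gives
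\begin{equation}
N'^{(1)}_0=0\,,\qquad\text{and hence}\qquad N_0L_0=0\,.
\label{step1}
\end{equation}

\noindent\textit{Step 2: the use of the action.}
The operator $U^\dagger LU=(U^\dagger C)\sE$ is self-adjoint. By the Lemma, $U_0^TC_0\pi=0$. Now evaluate the second equation in~\eqref{eq2} at $\partial=0$, transpose it, and apply it to $C_0\pi$. The left side vanishes. Since $L_0^T=L_0$ and $W_0^{(2)}=0$, we find
\begin{equation}
C_0\pi=L_0\,z+W^{(1)T}_0z'
\label{step2}
\end{equation}
for some constant matrices $z$ and $z'$.

\medskip
\noindent\textit{Step 3: counting.}
Computing $\sE VU$ in two ways from \eqref{eq1} and \eqref{eq2} gives
\begin{equation}
\big(1+\sE Z-NC-N'C'\big)\,\sE=0\,.
\end{equation}
Apply the last statement of the Lemma to each row, and use $\sE_0=0$. The result is $\pi=N_0C_0\pi+N'_0C'_0\pi$. With \eqref{step1} and \eqref{step2} this becomes
\begin{equation}
\pi=N_0W^{(1)T}_0z'+N'^{(2)}_0C'^{(2)}_0\pi\,.
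\end{equation}
The first term has rank at most $r_1$ and the second has rank at most $r_2$. The left side has rank $n\brn$. Therefore $n\brn\leq r_1+r_2=r$.
\end{proof}

\noindent\textbf{Comment 1.} The proof uses only the linear relations \eqref{eq1} and \eqref{eq2}, and it allows their entries to be formal power series in $\partial$. The bound therefore holds already for the free theory. It also holds for actions and field redefinitions given as infinite derivative expansions, such as those that arise from integrating out massive fields.

\medskip
\noindent\textbf{Comment 2.} The matrices $U_0$ and $V_0$ identify the constant $\Phi$ with $\ker L_0\cap\ker W_0$. Hence $\dim\ker L_0$ exceeds the number of fields $\Phi$ by $r_1$. In other words, $r_1$ counts the additional massless fields of the action, which the supplementary equations must remove.

DFT realizes both extreme cases of $r_1+r_2=n\brn$. The restricted action with~\eqref{missing} has $r_1=0$. The unrestricted action, with the $n\brn$ local equations that define $\Sigma$, has $r_2=0$. More generally, suppose a Lagrangian theory contains $(n,\brn)$ gravity as the locus where some of its fields vanish. Then there are at least $n\brn$ such fields, so DFT is a smallest theory of this kind.

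\medskip
\noindent\textbf{Comment 3.} The theorem does not follow from comparing the number of linearized equations with the number of fields. The rows $E^{i\bri}=\Box h^{i\bri}$ vanish identically on the sector, so $\sE$ has no more non-zero rows than columns.

\section{Does a weaker notion of action principle help?}\label{SECweak}

The definition in section~\ref{SECdef} can be relaxed in two natural ways. One may ask only for the right set of solutions, without requiring each system to be a consequence of the other. Or one may ask only for the right gauge-invariant observables, without requiring the potentials to be locally related. We treat these in turn.

\subsection{The same solutions: covariant actions at any derivative order}\label{SECcov}

By a \emph{covariant tree-level action} we mean a diffeomorphism-invariant action $I=\int e^{-2d}\ell$ for fields of type $(n,\brn)$, in which $\ell$ is local and depends on $d$ only through its derivatives. We assume that $\ell$ is smooth for all $\cH\in\Sigma$ and all values of the derivatives. A formal series in $\alpha'$ with such coefficients is also allowed, since the proof below applies term by term.

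We call a configuration \emph{integrable} if each of the systems $\{X^i\}$ and $\{\brX^\bri\}$ satisfies the Frobenius condition. The flat vacuum is an example.

\begin{theorem}\label{T2}
Let $n\brn\neq0$ and $m\geq1$. Let $(\cH,d)$ be an integrable critical point of a covariant tree-level action. Then $(\cH^{[\beta]},d)$ is an exact critical point for arbitrary functions $\beta_{i\bri}$. At any given point, $\cP_{i\bri}$ takes arbitrary values on this family. Consequently no such action has the same solutions as $(n,\brn)$ gravity.
\end{theorem}

\begin{proof}
Since $\Sigma$ is an orbit, every variation of $\cH$ within the sector is generated by a local $\mathfrak{gl}(D)$ parameter $\Lambda^\nu{}_\mu$ and a local shift $\Lambda_{\mu\nu}$ of $B$. Write
\begin{equation}
\delta I=\int e^{-2d}\big(\Lambda^\nu{}_\mu\cF^\mu{}_\nu+\Lambda_{\mu\nu}\cF^{\mu\nu}+\delta d\,\cF\big)\,.
\end{equation}
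The critical points are the zeros of $\cF^\mu{}_\nu$, $\cF^{\mu\nu}$ and $\cF$. These are local tensors, they are unchanged by constant shifts of $d$, and each has \emph{at most one lower index}. We show that the shift~\eqref{shift} leaves them unchanged.

Fix a point. By the Frobenius theorem there are coordinates centred at it in which $X^i=\rmd x^i$ and $\brX^\bri=\rmd\bar x^\bri$, after a $\GL(n)\times\GL(\brn)$ rotation. For $0<s,t\leq1$ consider the map
\begin{equation}
f(y,x,\bar x)=(y,sx,t\bar x)\,.
\end{equation}
Pulling back by $f$ composes a tensor component with $f$ and multiplies it by $s^\omega t^{\bar\omega}$. Here $\omega$ is the number of its lower indices of kind $i$ minus the number of upper ones, and $\bar\omega$ is defined likewise for $\bri$. The dilaton becomes $d\circ f$ plus a constant, which we may drop.

By~\eqref{eigen}, the only non-zero components of $\cH$ with an upper $i$ or $\bri$ are $\cH^i{}_j=\delta^i_j$ and $\cH^\bri{}_\brj=-\delta^\bri_\brj$. So every non-zero component has $\omega,\bar\omega\geq0$, and $f^*\cH$ extends smoothly to $(s,t)\in[0,1]^2$. The extended family stays in $\Sigma$, because it still obeys~\eqref{eigen} and its block $H^{ab}\circ f$ remains invertible with the same signature. Moreover,
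\begin{equation}
f^*\big(\cH^{[\beta]}\big)=(f^*\cH)^{[st\,\beta\circ f]}\,.
\end{equation}

Choose one component of one of the tensors $\cF$, with weights $(\omega,\bar\omega)$. Let $F(s,t,\tau)$ be its value at the origin on the configuration $\big((f^*\cH)^{[\tau\,\beta\circ f]},\,d\circ f\big)$. This is a smooth function on $[0,1]^3$. The change of the component under~\eqref{shift} is $\Delta=F(1,1,1)-F(1,1,0)$. By covariance,
\begin{equation}
s^\omega t^{\bar\omega}\Delta=F(s,t,st)-F(s,t,0)=O(st)\,.
\end{equation}
With at most one lower index, either $\omega\leq0$ or $\bar\omega\leq0$. In the first case put $t=1$ and let $s\to0$. In the second case put $s=1$ and let $t\to0$. Either way $\Delta=0$, so $(\cH^{[\beta]},d)$ is critical.

Now choose $\beta_{i\bri}$ to vanish together with its first derivatives at the given point. Only the terms displayed in~\eqref{second} change there. The value of $\cH$ at that point can be brought to the flat form by a constant $\GL(D)$ transformation and a constant shift of $B$. Hence~\eqref{Eb} shows that $\cP_{i\bri}$ changes by $-\frac14H^{\mu\nu}\partial_\mu\partial_\nu\beta_{i\bri}$, which is arbitrary when $m\geq1$.

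Finally, an action with the same solutions as $(n,\brn)$ gravity would have the flat vacuum as an integrable critical point. It would then also have critical points with $\cP_{i\bri}\neq0$, a contradiction.
\end{proof}

\noindent\textbf{Comment.} Theorem~\ref{T2} involves no linearization of the action. It shows that covariant tree-level $\alpha'$-corrections to the restricted action leave the Newton potentials undetermined on every integrable solution.

\subsection{The same observables: dual formulations}

An electric-magnetic duality changes the potentials non-locally and is not covered by Theorem~\ref{T1}. What such a duality preserves is the set of field strengths and the differential relations among them.

To make this precise, replace $\partial$ by a complex momentum $k$ and put $R=\mathbb{C}[k]$. A linear system with matrix $L$ defines the $R$-module $M_L$ of rows modulo the rows of $L$. Its torsion submodule $\cO_L$ consists of the gauge-invariant linear expressions modulo the field equations~\cite{LPS}.

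Dual formulations can differ on a small set of momenta. For example, a scalar and its dual form differ by the zero mode of the scalar. We therefore say that two systems have \emph{the same observables} if their modules $\cO$ are isomorphic, as sheaves, outside an algebraic subset of $\mathbb{C}^D$ of codimension at least three.

\begin{theorem}\label{T3}
Let $n\brn\neq0$ and $m\geq4$. No local quadratic action, whatever its fields and gauge symmetries, has the same observables as linearized $(n,\brn)$ gravity.
\end{theorem}

This includes type $(1,1)$ in $D=10$ and $D=26$. The proof is in Appendix~\ref{SECapp}. It shows that the observables of any action form a self-dual module, and that the conditions $h^{i\bri}=0$ destroy self-duality where the transverse momentum vanishes.

\section{Conclusion}\label{SECconc}

Cho and Park found that the DFT action restricted to type $(n,\brn)$ misses $n\brn$ equations. They suggested on this basis that non-Riemannian gravities are better regarded as sectors of DFT than as independent theories. We have shown that the same loss occurs for every local action, and that $n\brn$ is the exact minimum. For $n\brn\neq0$, a Lagrangian theory that contains $(n,\brn)$ gravity must be strictly larger, and DFT achieves this with the fewest additional fields. In particular, the Poisson equation of non-relativistic NS-NS gravity cannot be made variational by auxiliary fields, higher derivatives or admissible torsion constraints.

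The results concern the matter-free equations and local, translation-invariant actions with finitely many fields. They do not exclude actions that are non-local or singular at the flat vacuum, nor actions with additional massless modes. Theorem~\ref{T3} is a statement about the linearized theory, and we have not determined whether it extends to $m\leq3$.

\appendix
\section{Proof of Theorem~\ref{T3}}\label{SECapp}

Let $\kappa=k_{i=1}$ and $\bar\kappa=k_{\bri=1}$. We work throughout on the open set $\kappa\bar\kappa\neq0$, and let $R$ now denote the correspondingly localized ring. Put
\begin{equation}
Q=R/(\eta^{ab}k_ak_b)\,,\qquad\qquad \mathfrak z=(k_a)\subset Q\,.
\end{equation}
Since $m\geq4$, the ring $Q$ is a normal Cohen--Macaulay domain and $\mathfrak z$ has height $m-1\geq3$. Let $\sigma$ be the involution $k\to-k$.

\medskip
\noindent\textit{Step 1: the observables of the sector.}
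We use light-cone gauge. Set $\epsilon_1=0$, where the index is a lower $i=1$. By~\eqref{gauge}, the remaining $2D-1$ parameters can be chosen uniquely so that $h_{1\brq}=h_{p\bar1}=0$. This is an invertible change of generators over $R$. It splits off a free summand of $M_{\sE}$ and leaves the $h^{i\bri}$ unchanged. In this gauge
\begin{equation}
E_{1\bar1}=\kappa\bar\kappa\,\varphi\,,\qquad
E_{1\brq}=-\kappa\big(k^rh_{r\brq}-k_\brq\varphi\big)\,,\qquad
E_{p\bar1}=-\bar\kappa\big(k^\brr h_{p\brr}-k_p\varphi\big)\,.
\end{equation}
So~\eqref{lin} is equivalent to
\begin{equation}
\varphi=0\,,\qquad k^ah_{a\brq}+k_ih^i{}_\brq=0\,,\qquad k^ah_{pa}+k_\bri h_p{}^\bri=0\,,\qquad \eta^{ab}k_ak_b\,h_{p\brq}=0\,.
\end{equation}
The two transversality conditions determine $h^1{}_\brq$ and $h_p{}^{\bar1}$. Before the type is fixed, the components with no index equal to $1$ or $\bar1$ therefore generate a free $Q$-module.

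Now impose $h^{i\bri}=0$. For $i,\bri\geq2$ this deletes generators. The conditions with exactly one index equal to $1$ or $\bar1$ then become
\begin{equation}
k^ah_a{}^\bri=0\quad(\bri\geq2)\,,\qquad\qquad k^ah^i{}_a=0\quad(i\geq2)\,.
\end{equation}
Given these, $h^{1\bar1}=0$ becomes $k^ak^bh_{ab}=0$. Hence, for some $\nu\geq0$,
\begin{equation}
\cO_{\sE}\cong\cT:=Q^{\nu}\oplus\big(Q^m/Q\,k^a\big)^{n+\brn-2}\oplus Q^{m^2}/Q\,k^ak^b\,,
\label{Tmod}
\end{equation}
where each quotient is by the single vector indicated.

Clearly $\sigma^*\cT\cong\cT$, and $\cT$ has projective dimension at most one over $Q$. It is locally free at primes not containing $\mathfrak z$. At the other primes its depth is at least $m-2\geq2$, by the Auslander--Buchsbaum formula. Hence $\cT$ is a reflexive $Q$-module~\cite[Proposition 1.4.1]{BH}. In particular it is torsion-free over $Q$.

\medskip
\noindent\textit{Step 2: an action would make $\cT$ self-dual.}
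For any polynomial matrix $L$, the torsion submodule of $\operatorname{coker}L^T$ is isomorphic to $\Ext^1_R(\operatorname{coker}L,R)$; see~\cite{AB} or \cite[Proposition 4.5]{LPS}. If $L^\dagger=L$, this gives $\Ext^1_R(M_L,R)\cong\sigma^*\cO_L$. Put $M'=M_L/\cO_L$. The long exact sequence of $\Ext$ then contains
\begin{equation}
0\to\Ext^1_R(M',R)\to\sigma^*\cO_L\to\Ext^1_R(\cO_L,R)\to\Ext^2_R(M',R)\,.
\label{les}
\end{equation}
The module $M'$ is torsion-free over the regular ring $R$. At a prime of height $j\geq1$ its projective dimension is therefore at most $j-1$. So the first term of~\eqref{les} is supported in codimension at least two, and the last term in codimension at least three.

Suppose that $\cO_L\cong\cT$ outside a set of codimension at least three. Enlarge this set so that it is $\sigma$-invariant and contains the support of the last term. On its complement, the second term of~\eqref{les} is $\cT$. The third term is
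\begin{equation}
\Ext^1_R(\cT,R)\cong\operatorname{Hom}_Q(\cT,Q)=:\cT^*\,.
\end{equation}
The first term vanishes there, because it is a torsion $Q$-submodule of $\cT$.

Thus $\cT\cong\cT^*$ outside a subset of $\operatorname{Spec}Q$ of codimension at least two. Both modules are reflexive and $Q$ is normal, so the isomorphism extends to all of $\operatorname{Spec}Q$~\cite[Proposition 1.6]{Hartshorne}.

\medskip
\noindent\textit{Step 3: $\cT$ is not self-dual.}
If $\cT\cong\cT^*$, then $\cT^*$ has finite projective dimension over $Q$. By~\eqref{Tmod}, it has as a direct summand the kernel of the map
\begin{equation}
Q^{m^2}\to Q\,,\qquad (v_{ab})\mapsto k^ak^bv_{ab}\,.
\end{equation}
So the cokernel of this map, $Q/\mathfrak z^2$, also has finite projective dimension.

Localize further, so that the scalars become the field of rational functions of $k_i$ and $k_\bri$, and grade by the degree in $k_a$. The Hilbert series of $Q$ and $Q/\mathfrak z^2$ are then $(1+t)/(1-t)^{m-1}$ and $1+mt$. A finite graded free resolution would give a polynomial $g(t)$ with
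\begin{equation}
(1+mt)(1-t)^{m-1}=(1+t)\,g(t)\,.
\end{equation}
At $t=-1$ this forces $m=1$, contrary to $m\geq4$. \qed

\end{document}
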